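\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{informal}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Rem}{\mathcal R}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Min-max formulas with regular coefficients]{Min-max formulas with regular coefficients for nonlocal elliptic operators: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
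Guillen and Schwab represented a Lipschitz operator with the Global Comparison Property as a min-max of L\'evy operators with continuous coefficients, under one assumption on its decay and another on its spatial regularity. We remove both assumptions and then characterize two kinds of uniform regularity for the representation. The affine operators in the formula can be given a common modulus of continuity exactly when the operator commutes with translations up to that modulus. They can be put in L\'evy--It\^o form with Lipschitz coefficients exactly when the operator satisfies a doubling of variables inequality. For local operators, the second result is a converse to the classical fact that Isaacs operators satisfy the structure condition of Crandall, Ishii and Lions.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ map $C^2_b(\R^d)$ to $C^0_b(\R^d)$. One says that $I$ has the \textbf{Global Comparison Property} (GCP) when $I(u,x)\le I(v,x)$ for every pair of functions $u\le v$ that agree at $x$. The basic linear examples are the operators of L\'evy type,
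\begin{equation}\label{eq:levy}
\begin{split}
L(u,x)={}&\tr(A(x)D^2u(x))+B(x)\cdot\nabla u(x)+c(x)u(x)\\
&+\int_{\R^d}\big(u(x+h)-u(x)-\chi(h)\cdot\nabla u(x)\big)\,\mu(x,dh),
\end{split}
\end{equation}
where $A(x)\ge0$, $\mu(x,\cdot)$ is a L\'evy measure and $\chi$ is a truncation of the identity. Families of these produce the nonlinear examples
\begin{equation}\label{eq:minmax}
I(u,x)=\inf_a\sup_b\{f_{ab}(x)+L_{ab}(u,x)\}.
\end{equation}

Guillen and Schwab \cite{GS1,GS2} showed that a Lipschitz operator with the GCP has such a formula, with linear functionals chosen separately at each point. To obtain operators $L_{ab}$ with equicontinuous coefficients, they added a decay assumption and a regularity assumption \cite[Theorem 1.11]{GS2}. They observed that the second is unlikely to be sharp, and they expected that it could be changed so as to include all translation invariant operators. As it stands, no nonlinear local operator satisfies it (Example \ref{ex:local}).

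This article replaces those assumptions by conditions that are both necessary and sufficient. In rough terms, we prove the following for Lipschitz operators $I$ with the GCP.

\begin{informal}\label{inf1}
With no further hypothesis, \eqref{eq:minmax} holds with continuous functions $f_{ab}$ and L\'evy operators $L_{ab}$ whose coefficients are constant.
\end{informal}

\begin{informal}\label{inf2}
The $f_{ab}$ and $L_{ab}$ can be chosen with a common modulus of continuity of order $\omega$ if and only if $I$ commutes with translations up to an error of order $\omega$.
\end{informal}

\begin{informal}\label{inf3}
The $L_{ab}$ can be chosen in L\'evy--It\^o form with uniformly Lipschitz drift, diffusion and jump functions, the remaining terms being equicontinuous, if and only if $I$ satisfies a doubling of variables inequality.
\end{informal}

Theorem \ref{inf1} is elementary, and the substance of the paper lies in Theorems \ref{inf2} and \ref{inf3}. Their proofs do not linearize $I$. The point is that each affine operator in \eqref{eq:minmax} only has to be compared with $I$ at \emph{two} points. Its coefficients at those points are found by convex duality, and elsewhere by interpolation.

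\subsection{Assumptions and main results}

Fix an odd $\chi\in C^\infty_c(\R^d;\R^d)$ with $\chi(h)=h$ for $|h|\le1$. Fix also a smooth function $\rho$, constant outside a ball, with $\rho(h)=|h|^2$ for $|h|\le1$ and $1\le\rho(h)\le2$ for $|h|\ge1$. The letter $C$ denotes constants depending only on $d$ and these choices. We write
\[
\Rem w(h)=w(h)-w(0)-\chi(h)\cdot\nabla w(0).
\]
A \emph{L\'evy functional} is a map
\begin{equation}\label{eq:functional}
\ell(w)=\tr(AD^2w(0))+B\cdot\nabla w(0)+cw(0)+\int_{\R^d\setminus\{0\}}\Rem w\,d\mu
\end{equation}
with $A\ge0$, $\mu\ge0$ and finite \emph{size} $[\ell]=\tr A+|B|+|c|+\int\rho\,d\mu$. Taylor's formula gives $|\Rem w|\le C\|w\|_{C^2}\,\rho$, so $|\ell(w)|\le C[\ell]\|w\|_{C^2}$.

Let $\tau_zu=u(\cdot+z)$. Any operator $T$ can be frozen at a point by setting
\[
T_x(w)=T(\tau_{-x}w,x),\qquad\text{so that}\quad T(u,x)=T_x(\tau_xu).
\]
Thus $T$ is translation invariant exactly when $T_x$ does not depend on $x$. An \emph{operator of L\'evy type} is a map $L:C^2_b\to C^0_b$ such that each $L_x$ is a L\'evy functional and $[L]=\sup_x[L_x]<\infty$. A \emph{modulus} is a continuous, nondecreasing, subadditive function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. It may vanish identically.

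\begin{definition}\label{def:rep}
Let $f_{ab}\in C^0_b$, and let $L_{ab}$ be operators of L\'evy type with $\sup_{a,b}[L_{ab}]<\infty$. This family \emph{represents} $I$ if \eqref{eq:minmax} holds for all $u,x$. It represents $I$ \emph{with saddle points} if for every $u,x$ there are $a^*,b^*$ such that
\[
f_{a^*b}(x)+L_{a^*b}(u,x)\le I(u,x)\le f_{ab^*}(x)+L_{ab^*}(u,x)\qquad\text{for all }a,b.
\]
\end{definition}

In the second case \eqref{eq:minmax} holds, both extrema are attained at $(a^*,b^*)$, and their order can be reversed. In general one cannot ask that the inner supremum be attained for every $a$ (Example \ref{ex:infinity}).

\begin{assumption}\label{as:GCP}
$I:C^2_b(\R^d)\to C^0_b(\R^d)$ has the GCP, and $\Lambda>0$ is a Lipschitz constant for $I$.
\end{assumption}

To measure continuity in $x$, put $N_r(w)=\|w\|_{C^2(B_r)}+\|w\|_{L^\infty(\R^d)}$ for $0<r\le1$, and $N_\infty(w)=\|w\|_{C^2(\R^d)}$. Let $\kappa:(0,1]\cup\{\infty\}\to(0,\infty]$ be finite somewhere. The largest seminorm $N$ with $N\le\kappa(r)N_r$ for all $r$ is called \emph{admissible}. The simplest cases are the $C^2$ norm and the multiples of a single $N_r$.

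\begin{assumption}\label{as:T}
For a modulus $\omega$ and a seminorm $N$,
\[
|I_x(w)-I_y(w)|\le\omega(|x-y|)\big(1+N(w)\big)\qquad\text{for all }x,y\in\R^d,\ w\in C^2_b.
\]
\end{assumption}

\begin{assumption}\label{as:D}
For a modulus $\omega\not\equiv0$ and a constant $K>0$ the following holds. If $w,w'\in C^2_b$, $p\in\R^d$ and $\alpha\ge0$ satisfy
\begin{equation}\label{eq:touch}
w(0)=w'(0),\qquad w(h)-w'(k)\le p\cdot(h-k)+\alpha|h-k|^2\quad\text{for all }h,k\in\R^d,
\end{equation}
then, for all $x,y$,
\[
I_x(w)-I_y(w')\le K\Big(\alpha|x-y|^2+|p||x-y|+\omega(|x-y|)\big(1+|w(0)|\big)\Big).
\]
\end{assumption}

Translation invariance is the case $\omega\equiv0$ of Assumption \ref{as:T}. Subadditivity is no restriction there, since the best function $\omega$ has this property, as one sees by subdividing segments. Assumption \ref{as:D} is a two-point version of the GCP. For smooth functions, \eqref{eq:touch} is what one knows at a maximum of $u(x)-v(y)-\alpha|x-y-\zeta|^2$, after adding a constant to $v$.

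We now give the precise statements.

\begin{theorem}\label{thm:A}
A map $I:C^2_b\to C^0_b$ has a representation if and only if it satisfies Assumption \ref{as:GCP}. In that case it is represented with saddle points by a family in which $[L_{ab}]\le C\Lambda$ and every $L_{ab}$ has constant coefficients.
\end{theorem}

The proof is in Section \ref{sec:proofA}. It places all dependence on $x$ in the functions $f_{ab}$, which need not be equicontinuous. The next theorem controls both ingredients at once.

\begin{theorem}\label{thm:B}
Let $I$ satisfy Assumption \ref{as:GCP} and let $N$ be admissible. If Assumption \ref{as:T} holds, then $I$ is represented with saddle points by a family with $[L_{ab}]\le C\Lambda$ and
\begin{equation}\label{eq:B}
|f_{ab}(x)-f_{ab}(y)|\le2\omega(|x-y|),\qquad |L_{ab,x}(w)-L_{ab,y}(w)|\le C\omega(|x-y|)N(w).
\end{equation}
In particular $A_{ab}$, $B_{ab}$ and $c_{ab}$ have the modulus $C(\inf\kappa)\,\omega$, and whenever $r\le1$ and $\kappa(r)<\infty$,
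\[
\|\mu_{ab}(x,\cdot)-\mu_{ab}(y,\cdot)\|_{\mathrm{TV}(\{|h|>r\})}\le C\kappa(r)\,\omega(|x-y|).
\]
Conversely, if a family satisfying \eqref{eq:B} represents $I$, then Assumption \ref{as:T} holds with $C\omega$ in place of $\omega$.
\end{theorem}

The proof is in Section \ref{sec:proofB}. When $I$ is elliptic with respect to a compact class, in the sense of Caffarelli and Silvestre \cite{CS1}, the class is preserved and no constant is lost.

\begin{theorem}\label{thm:class}
Let $\mathcal L$ be a convex set of L\'evy functionals of bounded size which is weak-$*$ compact in $(C^2_b)^*$. Suppose $I:C^2_b\to C^0_b$ satisfies
\[
I_x(w)-I_x(w')\le\max_{\ell\in\mathcal L}\ell(w-w')\qquad\text{for all }x,w,w',
\]
and satisfies Assumption \ref{as:T} with an arbitrary seminorm $N$. Then $I$ is represented with saddle points by a family with $L_{ab,x}\in\mathcal L$ for which \eqref{eq:B} holds with $2$ and $C$ both replaced by $1$.
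\end{theorem}

This is proved in Section \ref{sec:proofA}. We turn to operators that come from stochastic differential equations. We say that $(f,L)$ is an \emph{It\^o pair with constant $K$ and modulus $\omega$} if $L$ is of L\'evy type, $[L]\le K$,
\[
L_x(w)=\tr\big(\sigma(x)\sigma(x)^TD^2w(0)\big)+B(x)\cdot\nabla w(0)+c(x)w(0)+\int_0^\infty\Rem w(j(x,\xi))\,d\xi
\]
with $j(x,\cdot)$ Borel, and, using the Frobenius norm for matrices,
\begin{gather*}
|\sigma(x)-\sigma(y)|^2+\int_0^\infty|j(x,\xi)-j(y,\xi)|^2\,d\xi\le K|x-y|^2,\\
|B(x)-B(y)|\le K|x-y|,\qquad |f(x)-f(y)|+|c(x)-c(y)|\le K\omega(|x-y|).
\end{gather*}

\begin{theorem}\label{thm:C}
Let $I$ satisfy Assumption \ref{as:GCP}. If Assumption \ref{as:D} holds, then $I$ is represented with saddle points by It\^o pairs with constant $C(K+\Lambda)$ and modulus $\omega$. One may take $\sigma_{ab}=0$. Conversely, if $I$ is represented by It\^o pairs with constant $K$ and modulus $\omega\not\equiv0$, then Assumption \ref{as:D} holds with constant $CK$.
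\end{theorem}

For local operators one can dispense with the jumps instead of the diffusion.

\begin{theorem}\label{thm:local}
Let $I(u,x)=G(x,u(x),\nabla u(x),D^2u(x))$ satisfy Assumption \ref{as:GCP}, and let $\omega\not\equiv0$. Then $I$ is represented by It\^o pairs with $j_{ab}=0$, modulus $\omega$ and a common constant if and only if, for some $K$,
\begin{equation}\label{eq:CIL}
G(x,r,p,M)-G(y,r,p,M')\le K\Big(\alpha|x-y|^2+|p||x-y|+\omega(|x-y|)(1+|r|)\Big)
\end{equation}
whenever $\alpha\ge0$ and $Mh\cdot h-M'k\cdot k\le\alpha|h-k|^2$ for all $h,k$. The representation can then be chosen with saddle points and with constant $C(K+\Lambda)$.
\end{theorem}

A uniform bound on the $f_{ab}$ is a separate matter, and it also has an exact criterion.

\begin{theorem}\label{thm:bounded}
Suppose the sufficient condition in one of Theorems \ref{thm:B}--\ref{thm:local} holds. If
\begin{equation}\label{eq:H}
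|I(su,x)-sI(u,x)|\le H|s-1|\qquad\text{for all }s\ge0,\ u,\ x,
\end{equation}
then $I$ has a representation with all the properties listed in that theorem, except possibly saddle points, and with $|f_{ab}|\le3H$. In particular $f_{ab}=0$ if $I$ is positively homogeneous. Conversely, any representation with $|f_{ab}|\le H$ implies \eqref{eq:H}.
\end{theorem}

Lastly we consider operators of lower order. Let $X_\beta=C^{0,\beta}_b(\R^d)$ for $0<\beta\le1$, and $X_\beta=C^{1,\beta-1}_b(\R^d)$ for $1<\beta\le2$.

\begin{theorem}\label{thm:holder}
In the definitions above, replace $C^2_b$ by $X_\beta$ and $\rho$ by $\rho^{\beta/2}$, set $A=0$, and, if $\beta\le1$, delete the gradient terms from $\Rem$ and from \eqref{eq:functional}. Then Theorem \ref{thm:A} holds, Theorem \ref{thm:B} holds with $N$ equal to the norm of $X_\beta$, and Theorem \ref{thm:C} holds if $\beta>1$. Theorem \ref{thm:bounded} applies to the last two. The constants now depend also on $\beta$.
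\end{theorem}

Theorems \ref{thm:C}--\ref{thm:holder} are proved in Section \ref{sec:proofC}.

\begin{remark}\label{rem:compare}
Let us compare with \cite[Theorem 1.11]{GS2}. Operators with constant coefficients satisfy every estimate asserted there for the $L_{ab}$, so Theorem \ref{thm:A} yields those estimates without Assumptions 1.3 and 1.4 of \cite{GS2}. The uniform bound and the equicontinuity stated in \cite{GS2} for the $f_{ab}$ require additional hypotheses. Indeed, equicontinuity fails for $I(u,x)=g(x)$ when $g\in C^0_b$ is not uniformly continuous, and the translation invariant operator $\sqrt{1+|u(x)|}$ violates \eqref{eq:H}. Theorems \ref{thm:B} and \ref{thm:bounded} supply the missing hypotheses.

Assumption 1.4 of \cite{GS2} requires, for all $u,v,x,z$ and $r>0$,
\begin{multline}\label{eq:GS}
|I(v+\tau_{-z}u,x+z)-I(v,x+z)-I(v+u,x)+I(v,x)|\\
\le\omega(|z|)C(r)\big(\|u\|_{C^2(B_{2r}(x))}+\|u\|_{L^\infty(\R^d\setminus B_r(x))}\big).
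\end{multline}
The single case $v=0$, for a single $r\le1/2$, already gives Assumption \ref{as:T} for $I-I(0,\cdot)$ with $N=C(r)N_{2r}$. The family that Theorem \ref{thm:B} then provides depends on $r$.
\end{remark}

\begin{remark}
Our L\'evy measures obey a uniform bound on $\int\rho\,d\mu_{ab}$. In the $C^2_b$ case we do not claim that $\rho$ is uniformly integrable with respect to them, either at the origin or at infinity. Several comparison theorems, for instance that of \cite{GMS}, assume this at the origin. It does hold there in Theorem \ref{thm:holder} when $\beta<2$.
\end{remark}

\subsection{Notation}

The recurring symbols are collected here.

\medskip
\begin{tabular}{ll}
Symbol & Meaning\\ \hline
$B_r$ & open ball of radius $r$ centered at the origin\\
$\|w\|_{C^2}$ & sum of the sup norms of $w$, $\nabla w$ and $D^2w$\\
$I_x$, $L_{ab,x}$ & operators frozen at $x$, acting on functions centered at $0$\\
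$\Rem w$ & truncated Taylor remainder of $w$ at $0$\\
$[\ell]$, $[L]$ & size of a L\'evy functional or operator\\
$\M$, $\Lambda_1$ & extremal functional and its coefficient (Section \ref{sec:functionals})\\
$\theta_\omega$ & interpolation weight between two points, see \eqref{eq:theta}
\end{tabular}

\subsection{Background}

The linear theory is due to Courr\`ege \cite{Co}, and K\"uhn \cite{Ku} treated sublinear operators. For general Lipschitz operators the closest results are those of \cite{GS1,GS2}. There, formulas with operators $L_{ab}:C^2_b\to C^0_b$ are obtained, outside the translation invariant case, through finite dimensional approximation and Whitney extension. This requires decay and equicontinuity assumptions on $I$.

Writing a Lipschitz function as a minimum of cones, each a maximum of affine functions, is a classical device; see Evans and Souganidis \cite{ES}. Akian, Gaubert and Hochart \cite{AGH} develop it for arbitrary sublinear gauges and for homogeneous functionals. Theorem \ref{thm:A} is an application of this device, and the homogeneous case of Theorem \ref{thm:bounded} is a version of their result with a spatial parameter. Saddle representations of homogeneous functions on $\R^n$ were studied by Gorokhovik and Trafimovich \cite{GT}. Measuring the distance between frozen operators as in Assumption \ref{as:T} is in the spirit of \cite{CS2}.

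Condition \eqref{eq:CIL} is a form of the structure condition (3.14) of Crandall, Ishii and Lions \cite{CIL}, with linear growth in $\alpha|x-y|^2$ and a free gradient variable. That Isaacs operators with Lipschitz coefficients satisfy it is the computation of \cite[Example 3.6]{CIL}, and the corresponding computation for L\'evy--It\^o operators underlies \cite{BI,JK}. Katsoulakis \cite{Ka} used min-max formulas to represent solutions of local degenerate equations by stochastic games. Couplings of L\'evy measures were used by Kolokoltsov \cite{Ko} to construct processes, and by Guillen, Mou and \'Swi\k{e}ch \cite{GMS} and Della Corte, Fuchs, Kraaij and Nendel \cite{DFKN} to prove comparison principles. These three works start from operators whose coefficients are given. We go in the other direction and recover couplings from the doubling inequality. We have not found this converse in the literature, even in the local case. Our argument is a form of Kantorovich duality, followed by McCann's displacement interpolation \cite{Mc}.

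\section{Two duality lemmas}

Both facts in this section are standard convex analysis. We prove them in the form in which they will be used.

\begin{lemma}\label{lem:HB}
Let $X$ be a real vector space, $Q:X\to\R$ a sublinear function and $N$ a seminorm. For any $w,w'\in X$ there are linear functionals $\ell,\ell'\le Q$ with $|\ell-\ell'|\le N$ and
\[
\ell(w)-\ell'(w')=q(w,w'):=\inf_{\phi\in X}\{Q(w-\phi)+N(\phi)+Q(\phi-w')\}.
\]
\end{lemma}

\begin{proof}
Since $q(w,w')\ge Q(w-w')$, the function $q$ is finite, and it is sublinear on $X\times X$. By the Hahn--Banach theorem, some linear functional $(\phi,\phi')\mapsto\ell(\phi)-\ell'(\phi')$ lies below $q$ and agrees with it at $(w,w')$. The inequalities $q(\phi,0)\le Q(\phi)$, $q(0,-\phi)\le Q(\phi)$ and $q(\phi,\phi)\le N(\phi)$ give the three bounds.
\end{proof}

\begin{lemma}\label{lem:lagrange}
Let $\mathcal C\ni0$ be a convex cone in a real vector space, and let $\varphi$ and $\Phi$ be linear maps into $\R$ and $\R^n$. Let $D\subset\R^n$ be compact and convex with $0$ in its interior. If
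\[
S=\sup\{\varphi(\gamma):\gamma\in\mathcal C,\ \Phi(\gamma)\in D\}
\]
is finite, then there is $\lambda\in\R^n$ such that $\varphi\le\lambda\cdot\Phi$ on $\mathcal C$ and $\max_{\xi\in D}\lambda\cdot\xi\le S$.
\end{lemma}

\begin{proof}
The convex cone $\{(\Phi(\gamma),s):\gamma\in\mathcal C,\ s\le\varphi(\gamma)\}$ is disjoint from the convex set $D\times(S,\infty)$. So there is $(\lambda,\lambda_0)\ne0$ such that $(\xi,s)\mapsto\lambda_0s-\lambda\cdot\xi$ is nonpositive on the first set and nonnegative on the second. This forces $\lambda_0\ge0$. If $\lambda_0=0$, then $\lambda\cdot\xi\le0$ in a neighborhood of $0$, so $\lambda=0$, which is excluded. Now divide by $\lambda_0$.
\end{proof}

\section{Functionals with the GCP and a two-point criterion}\label{sec:functionals}

A functional $F:C^2_b\to\R$ has the \emph{GCP at $0$} if $F(w)\le F(w')$ whenever $w\le w'$ and $w(0)=w'(0)$. Under Assumption \ref{as:GCP}, each $I_x$ has this property and is $\Lambda$-Lipschitz. Define
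\[
\M(w)=|w(0)|+|\nabla w(0)|+\sup_{h\ne0}\frac{(\Rem w(h))^+}{\rho(h)}.
\]
This is sublinear, and $0\le\M(w)\le C\|w\|_{C^2}$. Fix $C_0$ such that
\[
\|r+p\cdot\chi+s\rho\|_{C^2}\le C_0(|r|+|p|+|s|)\qquad\text{for all }r,s\in\R,\ p\in\R^d,
\]
and put $\Lambda_1=2C_0\Lambda$. The touching argument below is a variant of the one in \cite[Proposition 3.2]{GS2}.

\begin{lemma}\label{lem:extremal}
Let $F$ be $\Lambda$-Lipschitz with the GCP at $0$. Then
\[
F(w)-F(w')\le\Lambda_1\M(w-w').
\]
Moreover, given $w,w'$, there is a L\'evy functional $\ell$ with $A=0$, with $\mu$ supported in at most one point and with $[\ell]\le4\Lambda_1$, such that $F(w)-F(w')\le\ell(w-w')$.
\end{lemma}

\begin{proof}
Let $\phi=w-w'$ and $s=\sup(\Rem\phi)^+/\rho$. Then
\[
w\le w'+\phi(0)+\nabla\phi(0)\cdot\chi+s\rho,
\]
with equality at $0$. The GCP and the Lipschitz bound give the first claim. For the second, choose $c$ and $B$ of norm $\Lambda_1$ with $c\phi(0)=\Lambda_1|\phi(0)|$ and $B\cdot\nabla\phi(0)=\Lambda_1|\nabla\phi(0)|$. If $s=0$, take $\mu=0$. Otherwise pick $h\neq0$ with $\Rem\phi(h)\ge s\rho(h)/2$, and take $\mu=2\Lambda_1\rho(h)^{-1}\delta_h$. In both cases $\ell(\phi)\ge\Lambda_1\M(\phi)$.
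\end{proof}

We need Courr\`ege's theorem in the following form. A short proof is in the appendix.

\begin{lemma}\label{lem:courrege}
Let $\ell\in(C^2_b)^*$ have the GCP at $0$. Suppose there is $R>0$ such that $\ell(w)=0$ whenever $w$ vanishes in $B_R$. Then $\ell$ is a L\'evy functional and $[\ell]\le C\|\ell\|$, with $C$ independent of $R$.
\end{lemma}

Given two points $x,y$ and a modulus $\omega$, set
\begin{equation}\label{eq:theta}
\theta_\omega(z)=\min\Big\{1,\frac{\omega(|z-y|)}{\omega(|x-y|)}\Big\},
\end{equation}
with $\theta_\omega\equiv0$ if $\omega(|x-y|)=0$. When $\omega(|x-y|)>0$ we have $\theta_\omega(x)=1$ and $\theta_\omega(y)=0$. In all cases, subadditivity gives
\[
\omega(|x-y|)\,|\theta_\omega(z)-\theta_\omega(z')|\le\omega(|z-z'|).
\]

\begin{lemma}\label{lem:interp}
Let $\ell,\ell'$ be L\'evy functionals with $|\ell-\ell'|\le\omega(|x-y|)N$, where $N$ is a seminorm. Then $L_z=\theta_\omega(z)\ell+(1-\theta_\omega(z))\ell'$ defines an operator of L\'evy type with $L_x=\ell$, $L_y=\ell'$ and $|L_z-L_{z'}|\le\omega(|z-z'|)N$.
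\end{lemma}

\begin{proof}
The function $z\mapsto\ell(\tau_zu)$ is bounded, and it is continuous by dominated convergence. The same holds for $\ell'$, so $L$ maps $C^2_b$ to $C^0_b$. The rest follows from the properties of $\theta_\omega$, noting that $\ell=\ell'$ if $\omega(|x-y|)=0$.
\end{proof}

The next proposition reduces the construction of a representation to one inequality at two points.

\begin{proposition}\label{prop:two}
Let $\mathcal F$ be a set of operators of L\'evy type of bounded size, and let $\omega_0$ be a modulus. Suppose that for each $x,y$ there is a convex set $\Gamma_{x,y}\subset\{(L_x,L_y):L\in\mathcal F\}$ with the following property: for all $w,w'$, some $(\ell,\ell')\in\Gamma_{x,y}$ satisfies
\begin{equation}\label{eq:two}
I_x(w)-I_y(w')\le\ell(w)-\ell'(w')+\omega_0(|x-y|).
\end{equation}
\begin{enumerate}
\item Then $I$ is represented with saddle points by a family in which $L_{ab}\in\mathcal F$ and the $f_{ab}$ have modulus $\omega_0$.
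\item If \eqref{eq:H} also holds, then $I$ is represented by a family in which $L_{ab}\in\mathcal F$, the $f_{ab}$ have modulus $\omega_0$, and $|f_{ab}|\le3H$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Both index sets are $C^2_b\times\R^d$. For $a=(v,y)$ and $b=(u,x)$, choose $L_{ab}\in\mathcal F$ such that $(L_{ab,x},L_{ab,y})$ satisfies \eqref{eq:two} with $w=\tau_xu$ and $w'=\tau_yv$. Put
\[
f_{ab}(z)=I(v,y)-L_{ab}(v,y)+\omega_0(|x-y|)\,\theta_{\omega_0}(z).
\]
This function is bounded and has modulus $\omega_0$, and
\[
f_{ab}(y)+L_{ab}(v,y)=I(v,y),\qquad f_{ab}(x)+L_{ab}(u,x)\ge I(u,x).
\]
Therefore $a^*=b^*=(u,x)$ is a saddle point for $(u,x)$.

(2) Fix $x,y,w,w'$ and let $m_0=\min\{\omega_0(|x-y|),2H\}$. Let $E\subset\R^2$ be the convex set of points
\[
\big(f+\ell(w),\,-f'-\ell'(w')\big),\qquad(\ell,\ell')\in\Gamma_{x,y},\quad|f|,|f'|\le3H,\quad|f-f'|\le m_0.
\]
We claim that $(I_x(w),-I_y(w'))$ lies in the closure of $E-[0,\infty)^2$. By separation, it suffices to show that for $s,s'\ge0$ with $\max\{s,s'\}=1$,
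\begin{equation}\label{eq:support}
\sup_{(e,e')\in E}(se+s'e')\ge sI_x(w)-s'I_y(w').
\end{equation}
Apply \eqref{eq:two} to $Rsw$ and $Rs'w'$, use \eqref{eq:H}, and divide by $R>0$. This gives
\[
sI_x(w)-s'I_y(w')-\sup_{\Gamma_{x,y}}\big(s\ell(w)-s'\ell'(w')\big)\le\frac{H|Rs-1|+H|Rs'-1|+\omega_0(|x-y|)}{R}.
\]
The right side equals $H|s-s'|+\omega_0(|x-y|)$ at $R=1$, and its limit as $R\to\infty$ is at most $2H$. So the left side is at most $H|s-s'|+m_0$. Take $(f,f')=(3H,3H-m_0)$ if $s=1$, and $(f,f')=(m_0-3H,-3H)$ otherwise. Since $m_0\le2H$,
\[
sf-s'f'=3H|s-s'|+m_0\min\{s,s'\}\ge H|s-s'|+m_0,
\]
and \eqref{eq:support} follows.

Now use indices $a=(v,y,n)$ and $b=(u,x,n')$, with $n,n'$ positive integers. The claim, for $w=\tau_xu$ and $w'=\tau_yv$, provides $L_{ab}\in\mathcal F$ and numbers $f,f'$ as in the definition of $E$ such that
\[
f+L_{ab}(u,x)\ge I(u,x)-1/n',\qquad f'+L_{ab}(v,y)\le I(v,y)+1/n.
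\]
Put $f_{ab}=f'+(f-f')\theta_{\omega_0}$. The first inequality shows that the supremum in \eqref{eq:minmax} is at least $I(u,x)$ for every $a$. The second shows that it is at most $I(u,x)+1/n$ for $a=(u,x,n)$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:class}}\label{sec:proofA}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The GCP and a common Lipschitz bound are preserved by infima and suprema, so Assumption \ref{as:GCP} is necessary. Now assume it. For $a=v\in C^2_b$ and $b=(u,x)$, let $\ell_{ab}$ be the functional given by Lemma \ref{lem:extremal} for $F=I_x$, $w=\tau_xu$ and $w'=\tau_xv$. Put
\[
L_{ab}(\phi,z)=\ell_{ab}(\tau_z\phi),\qquad f_{ab}=I(v,\cdot)-L_{ab}(v,\cdot)\in C^0_b.
\]
Given $(u,x)$, the choice $a^*=u$ makes $f_{a^*b}(x)+L_{a^*b}(u,x)=I(u,x)$ for all $b$. The choice $b^*=(u,x)$ makes $f_{ab^*}(x)+L_{ab^*}(u,x)\ge I(u,x)$ for all $a$.
\end{proof}

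\begin{proof}[Proof of Theorem \ref{thm:class}]
Let $Q=\max_{\ell\in\mathcal L}\ell$ and $t=|x-y|$. Passing from $I_x(w)$ to $I_y(w')$ through $I_x(\phi)$ and $I_y(\phi)$, we obtain for every $\phi$
\begin{equation}\label{eq:chain}
I_x(w)-I_y(w')\le Q(w-\phi)+\omega(t)N(\phi)+Q(\phi-w')+\omega(t).
\end{equation}
Lemma \ref{lem:HB}, with the seminorm $\omega(t)N$, gives $\ell,\ell'\le Q$ that satisfy $|\ell-\ell'|\le\omega(t)N$ and \eqref{eq:two} with $\omega_0=\omega$. Because $\mathcal L$ is convex and weak-$*$ compact, separation shows that $\ell,\ell'\in\mathcal L$. Take
\[
\Gamma_{x,y}=\{(\ell,\ell')\in\mathcal L\times\mathcal L:|\ell-\ell'|\le\omega(t)N\},
\]
let $\mathcal F$ consist of the operators obtained from such pairs by Lemma \ref{lem:interp}, and apply Proposition \ref{prop:two}.
\end{proof}

\section{Approximation by functionals with compact support}

Without a decay assumption, the functionals produced by Lemma \ref{lem:HB} may charge infinity, and then they are not of the form \eqref{eq:functional}. We must approximate two of them at once while keeping their difference small. This is done by folding the far field into a bounded set.

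\begin{lemma}\label{lem:fold}
Given $w,w'\in C^2_b$ and $\varepsilon>0$, there is a linear, order preserving map $P:C^2_b\to C^2_b$ such that:
\begin{enumerate}
\item $P\phi=\phi$ in $B_1$, $\|P\phi\|_{L^\infty}\le\|\phi\|_{L^\infty}$ and $\|P\phi\|_{C^2}\le C\|\phi\|_{C^2}$ for all $\phi$;
\item $P\phi$ depends only on the values of $\phi$ in a fixed ball;
\item $\|Pw-w\|_{L^\infty}\le\varepsilon$ and $\|Pw'-w'\|_{L^\infty}\le\varepsilon$;
\item $N(P\phi)\le CN(\phi)$ for all $\phi$ and every admissible $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=[-1,1]^d$. Fix a smooth $\zeta\ge0$, supported in $W$, with $\sum_{n\in\mathbb Z^d}\zeta(h-n)=1$. By the Arzel\`a--Ascoli theorem, the pairs $(\tau_nw,\tau_nw')$, $n\in\mathbb Z^d$, form a totally bounded subset of $C(W)\times C(W)$. So there is a map $\pi:\mathbb Z^d\to\mathbb Z^d$ with finite range such that
\[
|\tau_{\pi(n)}w-\tau_nw|\le\varepsilon,\qquad|\tau_{\pi(n)}w'-\tau_nw'|\le\varepsilon\qquad\text{on }W.
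\]
We may require $\pi(n)=n$ for the finitely many $n$ such that $n+W$ meets $B_1$. Define
\[
P\phi(h)=\sum_{n\in\mathbb Z^d}\zeta(h-n)\,\phi(h-n+\pi(n)).
\]
Each value $P\phi(h)$ is an average of values of $\phi$, and the supports of the terms have bounded overlap. This gives (1) and (3), and (2) holds because $\pi$ has finite range. By (1), $N_r(P\phi)\le CN_r(\phi)$ for all $r\in(0,1]\cup\{\infty\}$. Hence $C^{-1}N\circ P$ is a seminorm lying below every $\kappa(r)N_r$, and (4) follows from the maximality of $N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}\label{sec:proofB}

The converse statement follows from the inequality
\[
|I_x(w)-I_y(w)|\le\sup_{a,b}\big\{|f_{ab}(x)-f_{ab}(y)|+|L_{ab,x}(w)-L_{ab,y}(w)|\big\}.
\]

Suppose now that Assumption \ref{as:T} holds. Fix $x,y$ and put $t=|x-y|$. Let $\Gamma_{x,y}$ be the convex set of pairs of L\'evy functionals of size at most $C_1\Lambda$ with $|\ell-\ell'|\le C_1\omega(t)N$, where $C_1$ is a large dimensional constant. By Lemma \ref{lem:interp} and Proposition \ref{prop:two}, it is enough to verify \eqref{eq:two} with $\omega_0=2\omega$.

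If $\omega(t)=0$, then $I_x=I_y$, and Lemma \ref{lem:extremal} provides a suitable pair $(\ell,\ell)$.

Let $\omega(t)>0$. By Lemma \ref{lem:extremal}, inequality \eqref{eq:chain} holds with $Q=\Lambda_1\M$. Lemma \ref{lem:HB} then gives linear functionals $\ell_0,\ell_0'\le\Lambda_1\M$ with $|\ell_0-\ell_0'|\le\omega(t)N$ and
\[
I_x(w)-I_y(w')\le\ell_0(w)-\ell_0'(w')+\omega(t).
\]
They have norm at most $C\Lambda$. They also have the GCP at $0$, since $\M(\phi)=0$ when $\phi\le0=\phi(0)$.

Take $P$ from Lemma \ref{lem:fold} with $\varepsilon=\omega(t)/(2\Lambda_1)$, and put $\ell=\ell_0\circ P$ and $\ell'=\ell_0'\circ P$. These functionals satisfy the hypotheses of Lemma \ref{lem:courrege}, so they are L\'evy functionals of size at most $C\Lambda$. Also
\[
|\ell(\phi)-\ell'(\phi)|\le\omega(t)N(P\phi)\le C\omega(t)N(\phi),
\]
so $(\ell,\ell')\in\Gamma_{x,y}$. The function $Pw-w$ vanishes in $B_1$, and $\rho\ge1$ outside $B_1$. Therefore $\M(\pm(Pw-w))\le\varepsilon$ and $|\ell(w)-\ell_0(w)|\le\omega(t)/2$. In the same way $|\ell'(w')-\ell_0'(w')|\le\omega(t)/2$, and \eqref{eq:two} follows.

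It remains to deduce the estimates on the coefficients from \eqref{eq:B}. For a L\'evy functional $\ell$,
\[
c=\ell(1),\qquad B_i=\ell(\chi_i),\qquad 2A_{ik}=\lim_{s\to0}\ell\big(s^2(\chi_i\chi_k)(\cdot/s)\big),
\]
the last by dominated convergence. These test functions are bounded in $C^2_b$ for $s\le1$, and $N\le2(\inf\kappa)\|\cdot\|_{C^2}$. This gives the modulus of $A$, $B$ and $c$. Finally, if $\phi\in C_c^\infty(\{|h|>r\})$, then $\ell(\phi)=\int\phi\,d\mu$ and $N(\phi)\le\kappa(r)\|\phi\|_{L^\infty}$. This gives the bound in total variation. \qed

\section{Analysis of $I$ via couplings}

Let $g(h)=h-\chi(h)$. This function is Lipschitz and vanishes in $B_1$, so
\[
|g(h)-g(k)|\le C|h-k|\,(\rho(h)+\rho(k))^{1/2}.
\]
Consequently, for any measure $m\ge0$ on $\R^d\times\R^d$,
\begin{equation}\label{eq:g}
\int|g(h)-g(k)|\,dm\le C\Big(\int|h-k|^2\,dm\Big)^{1/2}\Big(\int\big(\rho(h)+\rho(k)\big)\,dm\Big)^{1/2}.
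\end{equation}
We say that $m$ \emph{couples} two L\'evy measures if they are its marginals on $\R^d\setminus\{0\}$. The first lemma is the usual doubling computation.

\begin{lemma}\label{lem:necessary}
Let $\ell,\ell'$ be L\'evy functionals of size at most $K$, with coefficients $(\sigma\sigma^T,B,c,\mu)$ and $(\sigma'\sigma'^T,B',c',\mu')$. Suppose $m$ couples $\mu$ and $\mu'$, and
\[
|\sigma-\sigma'|^2+\int|h-k|^2\,dm\le Kt^2,\qquad|B-B'|\le Kt.
\]
If \eqref{eq:touch} holds, then $\ell(w)-\ell'(w')\le CK(\alpha t^2+|p|t)+|c-c'||w(0)|$.
\end{lemma}

\begin{proof}
Equality holds in \eqref{eq:touch} at $h=k=0$. Hence $\nabla w(0)=\nabla w'(0)=p$, and
\begin{align*}
D^2w(0)h\cdot h-D^2w'(0)k\cdot k&\le2\alpha|h-k|^2,\\
\Rem w(h)-\Rem w'(k)&\le p\cdot(g(h)-g(k))+\alpha|h-k|^2.
\end{align*}
Sum the first inequality over the columns of $\sigma$ and $\sigma'$. Integrate the second against $m$ and use \eqref{eq:g}. The remaining terms are $(B-B')\cdot p+(c-c')w(0)$.
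\end{proof}

The main step is to reverse this computation. Fix $x\ne y$ and put $t=|x-y|$. Note that $\omega(t)>0$, because $\omega$ is a nonzero modulus. Let $\mathcal C$ be the cone of all $\gamma=(c,c',B,B',m)$, where $c,c'\in\R$, $B,B'\in\R^d$, and $m\ge0$ is a finitely supported measure on $\R^d\times\R^d$. Each $\gamma$ defines, linearly, the pair of L\'evy functionals
\begin{align*}
\ell(\phi)&=c\phi(0)+B\cdot\nabla\phi(0)+\int\Rem\phi(h)\,dm(h,k),\\
\ell'(\phi)&=c'\phi(0)+B'\cdot\nabla\phi(0)+\int\Rem\phi(k)\,dm(h,k).
\end{align*}
We call $\gamma$ \emph{feasible} if
\begin{gather}
|c|,\ |c'|,\ |B|,\ |B'|,\ \int\big(\rho(h)+\rho(k)\big)\,dm\ \le\ \Lambda_1,\label{eq:feas1}\\
|c-c'|\le K\omega(t),\quad\Big|B-B'+\int\big(g(h)-g(k)\big)\,dm\Big|\le Kt,\quad\int|h-k|^2\,dm\le Kt^2.\label{eq:feas2}
\end{gather}

\begin{lemma}\label{lem:coupling}
Under Assumptions \ref{as:GCP} and \ref{as:D}, for all $w,w'\in C^2_b$ there is a feasible $\gamma$ with
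\[
I_x(w)-I_y(w')\le\ell(w)-\ell'(w')+2K\omega(t).
\]
\end{lemma}

\begin{proof}
Let $S$ be the supremum of $\varphi(\gamma)=\ell(w)-\ell'(w')$ over feasible $\gamma$. It is finite by \eqref{eq:feas1}. Feasibility means that eight linear functions of $\gamma$ lie in closed balls of positive radius centered at the origin. So Lemma \ref{lem:lagrange} applies, with $D$ the product of these balls. Denote the multipliers, in the order of \eqref{eq:feas1} and \eqref{eq:feas2}, by $r_1,r_2,p_1,p_2,\varepsilon$ and $r,p,\alpha$. The bound $\max_D\lambda\cdot\xi\le S$ reads
\begin{equation}\label{eq:S}
\Lambda_1\big(|r_1|+|r_2|+|p_1|+|p_2|+|\varepsilon|\big)+K\big(\omega(t)|r|+t|p|+t^2|\alpha|\big)\le S.
\end{equation}
We now test the inequality $\varphi\le\lambda\cdot\Phi$ on elements of $\mathcal C$. The variables $c,c',B,B'$ are unrestricted in sign, so
\[
w(0)=r+r_1,\qquad w'(0)=r-r_2,\qquad\nabla w(0)=p+p_1,\qquad\nabla w'(0)=p-p_2.
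\]
Taking $m=\delta_{(h,k)}$ and the other variables zero gives, for all $h,k$,
\begin{equation}\label{eq:dual}
\Rem w(h)-\Rem w'(k)\le\varepsilon\big(\rho(h)+\rho(k)\big)+p\cdot\big(g(h)-g(k)\big)+\alpha|h-k|^2.
\end{equation}
Define
\begin{align*}
\tilde w&=w-r_1-p_1\cdot\chi-\varepsilon\rho=r+p\cdot\chi+\Rem w-\varepsilon\rho,\\
\tilde w'&=w'+r_2+p_2\cdot\chi+\varepsilon\rho=r+p\cdot\chi+\Rem w'+\varepsilon\rho.
\end{align*}
Then $\tilde w(0)=\tilde w'(0)=r$. Since $\chi(h)+g(h)=h$, inequality \eqref{eq:dual} gives
\[
\tilde w(h)-\tilde w'(k)\le p\cdot(h-k)+|\alpha||h-k|^2.
\]
Assumption \ref{as:D} therefore yields
\[
I_x(\tilde w)-I_y(\tilde w')\le K\big(t^2|\alpha|+t|p|+\omega(t)(1+|r|)\big).
\]
By the Lipschitz bound and $\Lambda_1=2C_0\Lambda$,
\[
|I_x(w)-I_x(\tilde w)|+|I_y(w')-I_y(\tilde w')|\le\Lambda_1\big(|r_1|+|r_2|+|p_1|+|p_2|+|\varepsilon|\big).
\]
Adding these and using \eqref{eq:S}, we find $I_x(w)-I_y(w')\le S+K\omega(t)$. Choose a feasible $\gamma$ with $\varphi(\gamma)\ge S-K\omega(t)$.
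\end{proof}

\begin{lemma}\label{lem:ito}
For every feasible $\gamma$ there is an operator $L$ with $L_x=\ell$, $L_y=\ell'$ and $\sigma=0$, such that $(0,L)$ is an It\^o pair with constant $C(K+\Lambda)$ and modulus $\omega$.
\end{lemma}

\begin{proof}
Let $|m|$ be the total mass of $m$. Write $m$ as the image of Lebesgue measure on $(0,|m|)$ under a step function $\xi\mapsto(h(\xi),k(\xi))$, and extend this function by zero to $(0,\infty)$. With $\theta(z)=\min\{1,|z-y|/t\}$, set
\begin{gather*}
j(z,\xi)=\theta(z)h(\xi)+(1-\theta(z))k(\xi),\qquad B(z)=\theta(z)B+(1-\theta(z))B',\\
c(z)=\theta_\omega(z)c+(1-\theta_\omega(z))c'.
\end{gather*}
The integral term of the resulting operator $L$ is a finite sum, so $L$ maps $C^2_b$ to $C^0_b$. Clearly $L_x=\ell$ and $L_y=\ell'$. Since $|j|\le\max\{|h|,|k|\}$, we have $\rho(j)\le2(\rho(h)+\rho(k))$, and so $[L]\le C\Lambda$. Next,
\[
\int_0^\infty|j(z,\xi)-j(z',\xi)|^2\,d\xi\le\frac{|z-z'|^2}{t^2}\int|h-k|^2\,dm\le K|z-z'|^2.
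\]
By \eqref{eq:g} and feasibility, $|B-B'|\le(K+C\sqrt{K\Lambda})\,t$. Hence $B(\cdot)$ is Lipschitz with constant $C(K+\Lambda)$. Finally, $c(\cdot)$ has modulus $K\omega$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:C}--\ref{thm:holder}}\label{sec:proofC}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose Assumption \ref{as:D} holds. For $x\ne y$, let $\Gamma_{x,y}$ be the convex set of pairs $(\ell,\ell')$ arising from feasible $\gamma$. Let $\Gamma_{x,x}$ consist of the pairs $(\ell,\ell)$ with $A=0$, $\mu$ finitely supported and $[\ell]\le4\Lambda_1$. Such an $\ell$ defines an operator with constant coefficients, which has L\'evy--It\^o form with $j$ a step function of $\xi$ alone. Lemmas \ref{lem:coupling} and \ref{lem:extremal} give \eqref{eq:two} with $\omega_0=2K\omega$. Lemma \ref{lem:ito} and Proposition \ref{prop:two} now give the representation.

Conversely, suppose It\^o pairs represent $I$. Then
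\begin{equation}\label{eq:sup}
I_x(w)-I_y(w')\le\sup_{a,b}\big\{f_{ab}(x)-f_{ab}(y)+L_{ab,x}(w)-L_{ab,y}(w')\big\}.
\end{equation}
Apply Lemma \ref{lem:necessary} with $t=|x-y|$, taking for $m$ the image of Lebesgue measure under the map $\xi\mapsto(j_{ab}(x,\xi),j_{ab}(y,\xi))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The matrix inequality in the theorem implies
\[
\tr(\sigma\sigma^TM)-\tr(\sigma'\sigma'^TM')\le\alpha|\sigma-\sigma'|^2.
\]
Together with \eqref{eq:sup}, this shows that \eqref{eq:CIL} is necessary.

Now assume \eqref{eq:CIL}. Evaluating $I_x$ on the functions $r+p\cdot\chi+\frac12M\chi\cdot\chi$ shows that $G$ is nondecreasing in $M$ and $C\Lambda$-Lipschitz in $(r,p,M)$. Enlarging $C_0$ if necessary, we obtain
\begin{equation}\label{eq:G}
G(x,r,p,M)-G(x,r',p',M')\le\tfrac12\Lambda_1\big(|r-r'|+|p-p'|+\lambda_{\max}(M-M')^+\big).
\end{equation}
For given arguments, the right side is the value on the difference of the jets of a L\'evy functional with $\mu=0$ and size at most $C\Lambda$. This gives \eqref{eq:two} for $x=y$, with $\Gamma_{x,x}$ the set of pairs $(\ell,\ell)$ of this kind.

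For $x\ne y$ we repeat the proof of Lemma \ref{lem:coupling}, replacing $m$ by a positive semidefinite $2d\times2d$ matrix
\[
\Sigma=\begin{pmatrix}\sigma\\ \sigma'\end{pmatrix}\begin{pmatrix}\sigma\\ \sigma'\end{pmatrix}^T,\qquad\sigma,\sigma'\in\R^{d\times2d}.
\]
The integrals in $\ell$ and $\ell'$ become $\tr(\sigma\sigma^TD^2\phi(0))$ and $\tr(\sigma'\sigma'^TD^2\phi(0))$. The three integrals in \eqref{eq:feas1} and \eqref{eq:feas2} become $|\sigma|^2+|\sigma'|^2$, $0$ and $|\sigma-\sigma'|^2$. All these quantities are linear in $\Sigma$. Inequality \eqref{eq:S} and the four identities after it are unchanged. Testing on matrices $\Sigma$ of rank one replaces \eqref{eq:dual} by
\[
\big(D^2w(0)-\varepsilon\,\mathrm{Id}\big)h\cdot h-\big(D^2w'(0)+\varepsilon\,\mathrm{Id}\big)k\cdot k\le|\alpha||h-k|^2.
\]
Apply \eqref{eq:CIL} to these two matrices and the multipliers $r,p$, and then use \eqref{eq:G} at $x$ and at $y$. As before, $I_x(w)-I_y(w')\le S+K\omega(t)$, so \eqref{eq:two} holds with $\omega_0=2K\omega$. Finally, interpolate $B$ and $c$ as in Lemma \ref{lem:ito}, put $\sigma(z)=\theta(z)\sigma+(1-\theta(z))\sigma'$, and apply Proposition \ref{prop:two}.
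\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Each of the four representations was obtained by verifying the hypothesis of Proposition \ref{prop:two}. So the first assertion follows from part (2) of that proposition. Conversely, suppose $|f_{ab}|\le H$. For $s>0$ we have
\[
sI(u,x)=\inf_a\sup_b\{sf_{ab}(x)+L_{ab}(su,x)\},
\]
which differs from $I(su,x)$ by at most $H|s-1|$. The case $s=0$ follows from $|I(0,x)|\le H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Write $\rho_\beta=\rho^{\beta/2}$. Then $\rho_\beta\in X_\beta$ and $|\Rem w|\le C\|w\|_{X_\beta}\rho_\beta$. Also $\rho_\beta\ge1$ outside $B_1$, and $\rho_\beta$ lies between $\min\{1,|h|^\beta\}$ and twice that function. Define $\M$ using $\rho_\beta$, omitting the gradient term if $\beta\le1$. Then Lemmas \ref{lem:extremal} and \ref{lem:interp}, Proposition \ref{prop:two} and the proof of Theorem \ref{thm:A} go through unchanged. So does the proof of Theorem \ref{thm:C} when $\beta>1$, with $\sigma=0$ throughout.

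In the proof of Theorem \ref{thm:B}, only the case $\omega(t)>0$ needs a new argument. Choose a dense sequence $h_1,h_2,\dots$ in $\R^d\setminus\{0\}$. Define $\M_n$ like $\M$, but with the supremum restricted to $h_1,\dots,h_n$. Then $\M_n\uparrow\M$ pointwise. Moreover, $\M_n$ is the maximum of a finite dimensional compact convex set of L\'evy functionals, namely those with $|c|\le1$, $|B|\le1$, $\int\rho_\beta\,d\mu\le1$ and $\mu$ supported in $\{h_1,\dots,h_n\}$. Hence every linear $\ell\le\Lambda_1\M_n$ is a L\'evy functional of size at most $3\Lambda_1$.

Let $q_n$ and $q$ be the infima in Lemma \ref{lem:HB} for $Q=\Lambda_1\M_n$ and $Q=\Lambda_1\M$ respectively, with the seminorm $\omega(t)N$. The sequence $q_n$ is nondecreasing and bounded by $q$. Choose $\phi_n$ that realizes $q_n$ up to $1/n$. Since $\M_n\ge0$ and $\omega(t)>0$, the $\phi_n$ are bounded in $X_\beta$. Along a subsequence they converge locally uniformly, with their gradients if $\beta>1$, to some $\phi\in X_\beta$ with $N(\phi)\le\liminf N(\phi_n)$. For each fixed $i$ it follows that
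\[
\Lambda_1\M_i(w-\phi)+\omega(t)N(\phi)+\Lambda_1\M_i(\phi-w')\le\lim_nq_n.
\]
Letting $i\to\infty$ gives $q=\lim q_n$. Fix $n$ with $q_n\ge q-\omega(t)$. By \eqref{eq:chain}, the pair that Lemma \ref{lem:HB} provides for $\Lambda_1\M_n$ satisfies \eqref{eq:two} with $\omega_0=2\omega$, and it belongs to $\Gamma_{x,y}$. Both parts of Proposition \ref{prop:two} now apply.
\end{proof}

\section{Some examples}

The examples below show what the weaker assumptions gain, and why the theorems take the form they do.

\begin{example}[Local operators]\label{ex:local}
Let $I(u,x)=G(x,J)$ satisfy Assumption \ref{as:GCP}, where $J$ is the second order jet of $u$ at $x$. Up to constants, Assumption \ref{as:T} with $N=N_1$ says that
\[
|G(x,J)-G(y,J)|\le\omega(|x-y|)(1+|J|).
\]
In contrast, \eqref{eq:GS} forces $G(x,\cdot)$ to be affine. To see this, fix $u$ with jet $J''$ at $x$. For $z\ne0$, the function $v$ can be given arbitrary jets $J$ at $x$ and $J'$ at $x+z$, and the right side of \eqref{eq:GS} does not involve $v$. As $G$ is continuous, letting $z\to0$ gives
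\[
G(x,J'+J'')-G(x,J')=G(x,J+J'')-G(x,J).
\]
\end{example}

\begin{example}[Nonlinear Dirichlet-to-Neumann maps]
Let $G(X,M)$ be uniformly elliptic and positively homogeneous in $M$, and suppose $|G(X,M)-G(Y,M)|\le K|X-Y||M|$. Let $I(u,\cdot)$ be the inner normal derivative of the bounded viscosity solution $U$ of $G(X,D^2U)=0$ in $\R^{d+1}_+$ with boundary values $u$. We work under the standard hypotheses for this problem (see \cite[Example 6.7]{GS2} and \cite{SS}):
\begin{itemize}
\item $I$ satisfies Assumption \ref{as:GCP};
\item for some $\nu>0$, the $C^{1,\nu}$ norm of $U$ up to the boundary is at most a constant times $\|u\|_{C^2}$;
\item bounded solutions are unique for $G$ and for all locally uniform limits of its horizontal translates.
\end{itemize}
Whether \eqref{eq:GS} holds for this operator is left open in \cite{GS2}. Assumption \ref{as:T} does hold, with $N=\|\cdot\|_{C^2}$. By homogeneity, it suffices to show that $I_{x_n}(w_n)-I_{y_n}(w_n)\to0$ whenever $|x_n-y_n|\to0$ and $\|w_n\|_{C^2}\le1$. Along a subsequence, the translates of $G$ by $x_n$ and by $y_n$ converge locally uniformly to the same limit, the $w_n$ converge locally uniformly, and both sequences of solutions converge locally in $C^1$ up to the boundary. By stability the two limits solve the same problem, so they coincide. Theorems \ref{thm:B} and \ref{thm:bounded} thus give $I=\inf_a\sup_bL_{ab}$ with equicontinuous coefficients.
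\end{example}

\begin{example}[L\'evy measures that are Lipschitz in a transport distance]\label{ex:W2}
Suppose $I$ is represented by a family whose $f,c,B,\sigma$ are as for It\^o pairs, and suppose $\mu_{ab}(x,\cdot)$ and $\mu_{ab}(y,\cdot)$ always have a coupling with $\int|h-k|^2\,dm\le K|x-y|^2$. For measures supported in $B_1$, this is the quadratic transport condition of \cite{GMS,Ko}, which was introduced to go beyond the L\'evy--It\^o form. Lemma \ref{lem:necessary} and \eqref{eq:sup} give Assumption \ref{as:D}. By Theorem \ref{thm:C}, the same $I$ is also a min-max of L\'evy--It\^o operators with Lipschitz coefficients.
\end{example}

\begin{example}[A linear operator that needs the min-max]
Identify $\R^2$ with $\mathbb C$. Let $e(x)=\min\{|x|,1\}\exp(\frac i2\arg x)$, which is defined up to sign, and let
\[
I(u,x)=u(x+e(x))+u(x-e(x))-2u(x).
\]
Following a continuous branch along a segment shows that $\min_\pm|e(x)\pm e(y)|\le|x-y|$. So Example \ref{ex:W2} applies, and $I$ is a min-max of It\^o pairs.

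However, $I$ is not given by a single It\^o pair. If it were, the functions $\psi_s(\xi)=\exp(-is/2)\,j(\exp(is),\xi)$ would take values in $\{0,\pm1\}$ almost everywhere, would satisfy $\|\psi_s\|_{L^2}^2=2$, and would be Lipschitz in $s$ with values in $L^2$. Since they are integer valued,
\[
\|\psi_s-\psi_{s'}\|_{L^1}\le\|\psi_s-\psi_{s'}\|_{L^2}^2=O(|s-s'|^2),
\]
so $\psi_s$ is independent of $s$. This contradicts $\psi_{2\pi}=-\psi_0$. In particular, Theorem \ref{thm:C} cannot be proved by taking the $L_{ab}$ to be derivatives of $I$.
\end{example}

\begin{example}[Mass at infinity]\label{ex:infinity}
The operator $I(u,x)=\limsup_{|y|\to\infty}u(y)$ is translation invariant and satisfies Assumption \ref{as:GCP}, so Theorems \ref{thm:A} and \ref{thm:B} apply. We show that no representation of it has the outer infimum and all the inner suprema attained. Thus the inner maximum in \cite[Theorems 1.9 and 1.10]{GS2} must in general be read as a supremum.

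We use Simons' inequality \cite{Si}. It states that if $(g_n)$ is a uniformly bounded sequence of real functions on a set, and every countable convex combination of the $g_n$ attains its supremum, then $\sup\limsup_ng_n\ge\inf\{\sup g:g\in\operatorname{conv}(g_n)\}$.

Suppose such a representation exists, and let $a$ be optimal for $(u,x)=(0,0)$. Then $f_{ab}(0)\le0$ for all $b$. Take $u_n$ bounded in $C^2_b$, equal to $0$ in $B_n$ and to $1$ outside $B_{n+1}$, and put $g_n(b)=f_{ab}(0)+L_{ab}(u_n,0)$. Then $g_n(b)\to f_{ab}(0)\le0$ for each $b$. Every countable convex combination of the $u_n$ tends to $1$ at infinity, so the same combination of the $g_n$ attains a maximum that is at least $1$. All maximizers lie in the set where $f_{ab}(0)\ge-\sup_{b',n}|L_{ab'}(u_n,0)|$, and the $g_n$ are uniformly bounded on that set. Simons' inequality gives $0\ge1$, a contradiction.
\end{example}

\appendix
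\section{An additional proof}

\begin{proof}[Proof of Lemma \ref{lem:courrege}]
Put $c=\ell(1)$ and $B_i=\ell(\chi_i)$. Then $|c|+|B|\le C\|\ell\|$ and
\[
\ell(w)=cw(0)+B\cdot\nabla w(0)+\ell(\Rem w).
\]
Let $Z=[0,2R]\times\mathbb S^{d-1}$. For $w\in C^2_b$, the function $\hat w(s,e)=\Rem w(se)/\rho(se)$ extends continuously to $Z$, with $\hat w(0,e)=\frac12D^2w(0)e\cdot e$. Take $\zeta\in C^\infty_c(B_{2R})$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_R$. The function $\zeta\Rem w$ vanishes at $0$ together with its gradient. Lemma \ref{lem:extremal}, applied to $F=\ell$, therefore gives
\[
\ell(\Rem w)=\ell(\zeta\Rem w)\le C\|\ell\|\max_Z\hat w^+.
\]
Hence $\hat w\mapsto\ell(\Rem w)$ is a well defined linear functional on a subspace of $C(Z)$. By the Hahn--Banach theorem it extends to $C(Z)$ with the same upper bound. The extension is positive, so it is integration against a measure $\nu\ge0$ of mass at most $C\|\ell\|$. Let $A=\frac12\int_{\{s=0\}}e\otimes e\,d\nu$, and let $\mu$ be the image of $\rho(se)^{-1}\nu|_{\{s>0\}}$ under $(s,e)\mapsto se$. Then \eqref{eq:functional} holds, and $\tr A+\int\rho\,d\mu\le\nu(Z)$.
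\end{proof}

\end{document}
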